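\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\epsilon}
\newcommand{\BZ}{\mathbf Z}
\newcommand{\Ol}{\mathrm{Ol}}

\begin{document}

\title{The Erd\H os--Heilbronn zero-sum problem in arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a subset of a group free if no product of distinct elements of it, in any order, equals the identity. We prove that a free set in a group of order $n$ has fewer than $2\sqrt n$ elements. This confirms, for every finite group, a bound proposed by Erd\H os and Heilbronn in 1964. For large $n$ we obtain the sharp bound $\sqrt{2n-3}$, which infinitely many non-abelian groups attain. The latter result rests on a structure theorem, which also determines the largest size of a free set in every finite group up to an error $o(\sqrt n)$.
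\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite subset of a group $G$, written multiplicatively. Put
$$\Pi(A):=\{a_1\cdots a_r \mid r\ge 1,\ a_1,\dots,a_r \text{ are distinct elements of } A\},$$
where the factors may come in any order, and $\Pi_0(A):=\Pi(A)\cup\{1\}$. The set $A$ is \emph{product-one-free}, or just \emph{free}, if $1\notin\Pi(A)$. For finite $G$, the \emph{Olson constant} $\Ol(G)$ is one more than the largest size of a free subset.

\medskip
\emph{Example.} The three transpositions form a free subset $A$ of the symmetric group $S_3$. Here $\Pi(A)$ consists of all five non-identity elements.
\medskip

Erd\H os and Heilbronn \cite{EH} conjectured that more than $2\sqrt n$ distinct residues modulo $n$ always have a zero-sum subset. They suggested that the same might hold in every group of order $n$, abelian or not. Erd\H os later proposed $\sqrt{2n}$ as the true threshold (see \cite[C15]{Guy} for the history and for Selfridge's examples). Eggleton and Erd\H os \cite{EE} asked for the minimum of $|\Pi(A)|$ over free sets of size $k$ in abelian groups, and constructed sets with $|\Pi(A)|=\lfloor k^2/2\rfloor+1$. The main known bounds are as follows.

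\begin{theorem}\label{old}
Let $A$ be a free set of size $k$ in a group $G$ of order $n$.
\begin{itemize}
\item For every $G$, we have $|\Pi_0(A)|\ge k^2/9$, and so $k\le 3\sqrt n$.
\item If $G$ is abelian, then $\Ol(G)\le\sqrt{2n}+13\log(n+1)+266$.
\item If $G$ is abelian and $k$ is large, then $|\Pi(A)|\ge\lfloor k^2/2\rfloor+1$.
\end{itemize}
\end{theorem}

Olson \cite{O} proved the first statement in 1975, after Szemer\'edi \cite{Sz} had obtained $k=O(\sqrt n)$ for abelian groups. The second is due to Liu \cite{Liu} and sharpens a theorem of Hamidoune and Z\'emor \cite{HZ}. The third was obtained recently by Liu \cite{Liu} and by Han, Liu and Zhong \cite{HLZ}, who also describe the extremal sets. For groups of prime order the exact answer is in \cite{NSV,DP,Bal}. For general groups we know of no improvement on Olson's constant $3$.

This paper addresses the question

\medskip
\centerline{\it How large can a free set be when the group is not commutative?}
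\medskip

We prove the bound of Erd\H os and Heilbronn with no restriction on the group or its order. For large sets we go on to find the exact bound and all extremal examples.

The starting point is an idea of Vu \cite{Vu}, who used it to study incomplete sets. An element with many representations as a product of two members of $A$ can be used many times without repeating a member of $A$. Thus $\Pi(A)$ contains ordinary product sets, to which growth theorems apply.

\medskip
\emph{Notation.} Elements of $A$ are called \emph{letters}. We write $\langle X\rangle$ for the subgroup generated by $X$ and $X^r$ for the set of products of $r$ elements of $X$, repetitions allowed. In additive groups this set is written $rX$. Finally, $S(X):=X\cup X^{-1}\cup\{1\}$.

\section{The size and structure of large free sets}

Our first theorem holds at every size.

\begin{theorem}\label{all}
If $A$ is a free set of size $k$ in any group, then
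$$|\Pi(A)|\ge k(k+1)/4.$$
In particular, a free set in a group of order $n$ has fewer than $2\sqrt n$ elements.
\end{theorem}

To go further, we describe the natural source of free sets.

\begin{definition}
A \emph{cyclic section} of $G$ is a triple $(H,K,e)$, where $H$ is a subgroup of $G$, $K$ is a finite normal subgroup of $H$, and $eK$ generates $H/K$. We always write $\kappa:=|K|$ and $m:=|H/K|$, allowing $m=\infty$. The coset $e^iK$ is called \emph{level} $i$. A set $B\subset H$ is \emph{short} if each $b\in B$ lies in a level $\ell(b)\ge1$ and $\sum_{b\in B}\ell(b)<m$.
\end{definition}

A short set is free, since none of its products lies in $K$. Its size is governed by the following fact.

\begin{fact}\label{count}
Let $W$ be the sum of $b$ positive integers, none repeated more than $\kappa$ times. Let $\rho$ be the remainder of $b$ modulo $\kappa$. Then
$$\kappa W\ge\kappa\sum_{i=1}^b\lceil i/\kappa\rceil=\frac{b(b+\kappa)}2+\frac{\rho(\kappa-\rho)}2.$$
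\end{fact}

Indeed, the $i$th smallest of the integers is at least $\lceil i/\kappa\rceil$.

The next theorem says that a free set with quadratically many products is almost short.

\begin{theorem}\label{structure}
For all $C,\ep>0$ there are $C'$ and $k_0$ with the following property. Let $A$ be a free set of size $k\ge k_0$ in any group, with $|\Pi(A)|\le Ck^2$. Then there are a cyclic section $(H,K,e)$ and a short set $A_1\subset A$ such that $|A_1|\ge(1-\ep)k$. Moreover,
$$\kappa\max_{a\in A_1}\ell(a)\le C'k\qquad\text{and}\qquad\kappa\sum_{a\in A_1}\ell(a)\le|\Pi(A\cap H)|.$$
\end{theorem}

From this we deduce the exact result.

\begin{theorem}\label{sharp}
There is an absolute constant $k_0$ such that every free set $A$ of size $k\ge k_0$ in any group satisfies
$$|\Pi(A)|\ge\lfloor k^2/2\rfloor+1.$$
Equality holds if and only if $A=Z\cup A_+$, where, for some cyclic section,
\begin{itemize}
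\item $Z$ is a free subset of $K$ of size $z=\kappa/2$;
\item $A_+$ is short, and its elements have levels $\lceil i/\kappa\rceil$, $1\le i\le k-z$;
\item either $\kappa=2$, or $\kappa\in\{4,6\}$ and $\kappa$ divides $k-z$.
\end{itemize}
\end{theorem}

In a group of order $n$ a free set has at most $n-1$ products, so we get the following.

\begin{corollary}\label{sqrt}
If $n$ is sufficiently large, then every free set in a group of order $n$ has at most $\sqrt{2n-3}$ elements.
\end{corollary}

\emph{Example.} Let $G=S_3\times\BZ_m$ with $m=3j(j+1)+1$. Take the three transpositions in $S_3\times\{0\}$ together with all of $S_3\times\{1,\dots,j\}$. This set is free, and its size is $6j+3=\sqrt{2|G|-3}$.
\medskip

Theorem \ref{structure} also gives an answer for each individual group. Let $F(\kappa,m)$ be the largest $b$ with $\sum_{i=1}^b\lceil i/\kappa\rceil<m$. By Fact \ref{count}, this is the largest size of a short set in a section with parameters $\kappa,m$. Let $F(G)$ be its maximum over the cyclic sections of $G$.

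\begin{corollary}\label{formula}
Uniformly over groups $G$ of order $n$,
$$\Ol(G)=F(G)+o(\sqrt n).$$
\end{corollary}

\begin{proof}
Put $k=\Ol(G)-1$, so that $k\ge F(G)$. Fix $\ep>0$ and let $n$ be large. If $k\ge\ep\sqrt n$, then Theorem \ref{structure} applies with $C=\ep^{-2}$ and gives $k-F(G)\le\ep k\le2\ep\sqrt n$. Otherwise $k-F(G)\le\ep\sqrt n$ trivially.
\end{proof}

\begin{remark}
We add three comments.
\begin{itemize}
\item The abelian cases of Theorem \ref{sharp} and Corollary \ref{sqrt} belong to \cite{Liu,HLZ}. Our proofs do not use them.
\item Since $F(\kappa,m)\le\sqrt{2\kappa m}$, the dihedral group of order $n$ has Olson constant $(1+o(1))\sqrt n$.
\item Since $F(\kappa,m)<m$, we have $\Ol(G)=o(\sqrt n)$ whenever the largest order of an element of $G$ is $o(\sqrt n)$.
\end{itemize}
\end{remark}

Section 3 introduces popular products and proves Theorem \ref{all}. Section 4 contains the main step towards the other results, the construction of a cyclic section. Theorems \ref{structure} and \ref{sharp} are proved in Sections 5 and 6, and Section 7 lists what remains open.

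\section{Popular products in $\Pi(A)$}

We use two classical results, due to Kemperman \cite{K} and Olson \cite{O} respectively. Both hold in every group.

\begin{theorem}\label{kemp}
Let $X,Y$ be finite sets containing $1$. Suppose that $xy=1$, with $x\in X$ and $y\in Y$, only when $x=y=1$. Then $|XY|\ge|X|+|Y|-1$.
\end{theorem}

\begin{theorem}\label{olson}
If $S$ is a finite set containing $1$ and $j\ge1$, then $|S^j|\ge\min\{|\langle S\rangle|,\ j|S|/2\}$.
\end{theorem}

Applying Theorem \ref{kemp} to the sets $\Pi_0(A_i)$, we see that disjoint subsets $A_1,\dots,A_s$ of a free set $A$ satisfy
\begin{equation}\label{super}
|\Pi(A)|\ge|\Pi(A_1)|+\dots+|\Pi(A_s)|.
\end{equation}

The greedy step in the next proof, with its threshold $4j-3$, comes from \cite[Section 3]{Vu}. There a single range of popularity is selected by the pigeonhole principle. Kemperman's theorem lets us use all ranges at once.

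\begin{proof}[Proof of Theorem \ref{all}]
Let $r(g)$ be the number of ordered pairs $(a,b)$ of distinct elements of $A\cup\{1\}$ with $ab=g$. Then $\sum_gr(g)=k(k+1)$ and $r(1)=0$. Set
$$P_j:=\{g\mid r(g)\ge4j-3\},\qquad X_j:=(P_1\cup\{1\})\cdots(P_j\cup\{1\}).$$

Suppose that $g_i\in P_i\cup\{1\}$ for $i\le j$, and that not all $g_i$ equal $1$. We claim that $g_1\cdots g_j\in\Pi(A)$. Choose representations of the factors $g_i\ne1$ in increasing order of $i$. When we reach $g_i$, at most $2(i-1)$ letters have been used. Each of them occurs in at most two representations of $g_i$, once on each side. As $r(g_i)>4(i-1)$, some representation avoids all used letters. This proves the claim.

Since $A$ is free, $g_1\cdots g_j=1$ forces all $g_i=1$. Theorem \ref{kemp} therefore gives $|X_j|\ge|X_{j-1}|+|P_j|$, where $X_0=\{1\}$. As $X_j\subset\Pi_0(A)$,
$$|\Pi(A)|\ge\sum_j|P_j|=\sum_g\lceil r(g)/4\rceil\ge k(k+1)/4.\qedhere$$
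\end{proof}

\section{The existence of a cyclic section}

In this section and the next, $C\ge1$ and $0<\ep\le1/10$ are fixed. The set $A$ is free, $|\Pi(A)|\le Ck^2$, and $k=|A|$ is sufficiently large. All constants depend only on $C$ and $\ep$.

\begin{theorem}\label{section}
There are a set $B\subset A$ with $|B|\ge(1-\ep)k-O(1)$, a cyclic section, and an integer $w\ge1$ with $\kappa w=O(k)$, such that $B$ lies in the levels $-w,\dots,w$.
\end{theorem}

We first show that most letters generate balls of linear size. The averaging argument goes back to \cite{EH,O}.

\begin{lemma}\label{linear}
There are an integer constant $M$ and a set $A'\subset A$ with $|A'|\ge(1-\ep)k$ such that $|S(A')^r|\le Mrk$ for $1\le r\le\sqrt k$.
\end{lemma}

\begin{proof}
Put $s=\lceil12C\rceil$ and $M=\lceil3s/\ep\rceil$, and suppose that no such set exists. Let $A'\subset A$ have at least $(1-\ep)k$ elements, and let $X$ be a set with $1\le|X|\le k^2/10$. Write $\lambda(g)=|Xg\setminus X|$. We claim that some $a\in A'$ satisfies
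\begin{equation}\label{gain}
\lambda(a)\ge\min\{|X|/(2\sqrt k),\ Mk/16\}.
\end{equation}

Let $S=S(A')$. Choose $r\le\sqrt k$ with $|S^r|>Mrk$, and put $j=\lceil4|X|/(Mrk)\rceil$. Theorem \ref{all} gives $|\langle S\rangle|\ge k^2/5\ge2|X|$. Hence $|S^{rj}|\ge2|X|$ by Theorem \ref{olson}. As $\sum_g|Xg\cap X|=|X|^2$, some $g\in S^{rj}$ has $\lambda(g)\ge|X|/2$. Now $\lambda(gh)\le\lambda(g)+\lambda(h)$ and $\lambda(g^{-1})=\lambda(g)$, so some $a\in A'$ has $\lambda(a)\ge|X|/(2rj)$. Either $j=1$ or $j\le8|X|/(Mrk)$, and \eqref{gain} follows.

Start from $X=\{1\}$ and repeatedly replace $X$ by $X\cup Xa$, where $a$ is an unused letter satisfying \eqref{gain}. The size of $X$ exceeds $k^2/10$ after at most $2k/M+O(\sqrt k\log k)\le3k/M$ steps. The letters used form a set with at least $k^2/11$ products. We can do this $s$ times with disjoint sets of letters, because at most $3sk/M\le\ep k$ letters are used in total. Then \eqref{super} gives $|\Pi(A)|>Ck^2$, a contradiction.
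\end{proof}

Linear growth forces a suitable sphere to split into a few pieces of bounded diameter. The net flow through one piece is additive, as in the classical theory of groups with two ends. Popular products will show that this flow is not always zero.

\begin{lemma}\label{flux}
Let $L\ge4$ be an integer constant. There is $B\subset A'$ with $|A'\setminus B|=O(1)$ such that the following holds for $S=S(B)$. There is a map $\phi:S^L\to\BZ$, not identically zero, such that
$$\phi(gh)=\phi(g)+\phi(h)\quad\text{whenever }|g|+|h|\le L.$$
Here $|g|$ is the least $r\ge0$ with $g\in S^r$.
\end{lemma}

\begin{proof}
Put $D=40L^2M$ and $\eta=1/(800LM^2)$. Choose a large integer constant $R$, and then a much larger one $T$.

\emph{Step 1: a set that is almost closed under multiplication by letters.}
Let $Y_t$ consist of $1$ and the products of at most $t$ distinct letters of $A'$. Then $|Y_T|\le MTk$. Fix a shortest such representation of each element of $Y_T$. Let $B$ be the set of letters of $A'$ that occur in at most $\eta k$ of these representations. Then $|A'\setminus B|\le MT^2/\eta$, and in particular $|B|\ge k/2$. The set $S=S(B)$ inherits the bound of Lemma \ref{linear}.

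Choose $1\le t<T$ such that
$$|Y_{t+1}\setminus Y_t|\le3Mk,\qquad|(Y_{t+1}\setminus Y_t)\cap S^{2R}|\le\eta k.$$
This is possible, as the two conditions fail for at most $T/3$ and $2MR/\eta$ values of $t$ respectively. Let $Y=Y_t$ and let $f$ be its indicator function.

For $a\in B$, all but $\eta k$ elements of $Ya$ lie in $Y_{t+1}$. Thus
\begin{equation}\label{exit}
|Ya\setminus Y|\le4Mk,\qquad|(Ya\setminus Y)\cap S^{2R}|\le2\eta k.
\end{equation}
The first inequality implies
\begin{equation}\label{var}
\sum_x|f(xg)-f(x)|\le8Mk|g|\qquad\text{for }g\in\langle B\rangle.
\end{equation}

\emph{Step 2: many points enter $Y$ near the identity.}
Let $P$ be the set of elements with more than $2T$ representations $ab$, where $a,b\in B$ are distinct. The elements outside $P$ account for at most $2T|S^2|=O(k)$ pairs, and no element has more than $k$ representations. So $|P|\ge k/5$.

If $p\in P$, then $p^{-1}\notin Y$. Otherwise $p^{-1}$ is a product of at most $T$ distinct letters, some representation of $p$ avoids them, and $1\in\Pi(A)$. On the other hand, $B\subset Y$.

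The products $pb$ with $p\in P$, $b\in B$ lie in $B^3$, which has at most $3Mk$ elements. So some $g_0\in B^3$ arises from at least $k/(30M)$ pairs $(p,b)$. For each of them, $x=p^{-1}\in S^2$ satisfies $f(x)=0$ and $f(xg_0)=1$. Applying the second part of \eqref{exit} to the three factors of $g_0$, we see that at most $6\eta k$ points $x\in S^R$ have $f(x)=1$ and $f(xg_0)=0$. Hence
\begin{equation}\label{source}
\sum_{x\in S^r}\big(f(xg_0)-f(x)\big)\ge\frac k{30M}-6\eta k\qquad\text{for }2\le r\le R.
\end{equation}

\emph{Step 3: a shell with few pieces.}
In $\langle B\rangle$, consider the shells
$$U_r=\{x\mid r-L<|x|\le r+L\},\qquad U'_r=\{x\mid r-L-1<|x|\le r+L+1\},$$
and put
$$E_r=\sum_{x\in U_r}\sum_{g\in S^D}|f(xg)-f(x)|.$$
Linear growth gives $\sum_{r=2}^R|U'_r|\le4LMRk$, and \eqref{var} gives $\sum_{r=2}^RE_r\le16LM^2D^2k^2$. As $R$ is large, we can fix $2\le r\le R$ with
$$|U'_r|\le10LMk,\qquad E_r\le\eta^2k^2.$$

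We measure distance by $|x^{-1}y|$. Take a maximal family of points $x\in U_r$ whose sets $xS$ are disjoint. These sets lie in $U'_r$, so the family has at most $20LM$ members. The balls of radius $2$ around them cover $U_r$.

Join two points of $U_r$ if their distance is at most $L$, and call the components of this graph \emph{pieces}. Points in one ball of the cover are joined. So there are at most $20LM$ pieces, and a shortest path in the graph has at most two vertices in each ball. Every piece $Q$ thus has diameter at most $D$. It follows that $|Q\cap Y|\,|Q\setminus Y|\le E_r$. Therefore $f$ equals a constant $c_Q\in\{0,1\}$ at all but $\eta k$ points of $Q$.

\emph{Step 4: the flow through a piece.}
Let $\chi$ be the indicator function of $S^r$. For a piece $Q$ and $g\in S^L$, define
$$\phi_Q(g)=\sum_{x\in Q}\big(\chi(x)-\chi(xg)\big).$$
Suppose that $|g|+|h|\le L$. If $\chi(y)\ne\chi(yh)$, then $r-|h|<|y|\le r+|h|$. In that case $y$ and $yg^{-1}$ lie in $U_r$, and in the same piece. Consequently
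$$\phi_Q(gh)-\phi_Q(g)=\sum_{y\in Qg}\big(\chi(y)-\chi(yh)\big)=\phi_Q(h).$$

It remains to show that some $\phi_Q$ is non-zero. The left side of \eqref{source} equals $\sum_yf(y)(\chi(yg_0^{-1})-\chi(y))$, and only points $y\in U_r$ contribute. It therefore differs from $-\sum_Qc_Q\phi_Q(g_0^{-1})$ by at most $20LM\eta k$. If all $\phi_Q$ vanished, we would get $1/(30M)\le(20LM+6)\eta$, contrary to the choice of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{section}]
Apply Lemma \ref{flux} with $L$ sufficiently large in terms of $M$. All radii below are bounded in terms of $M$, so we may assume that they are at most $L/2$.

The set $V=\phi(S)$ is symmetric and contains $0$ and a non-zero integer. After dividing $\phi$ by a constant, we may assume that $\gcd V=1$. Put
$$v=|V|,\qquad w=\max V,\qquad N_r=\{g\in S^r\mid\phi(g)=0\}.$$
Each fibre of $\phi$ in $S$ has a translate inside $N_2$, so $|N_2|\ge k/(2v)$. Since $\phi(S^r)=rV$, we also have $|rV|\,|N_r|\le|S^{2r}|\le2Mrk$. Together with $|rV|\ge rv/2$, this gives, for $r\ge2$,
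\begin{equation}\label{kernel}
|N_r|\le4Mk/v\le8M|N_2|,\qquad|rV|\le4Mrv.
\end{equation}

Let $h=49M$. The image of $V$ generates $\BZ_w$ and has at least $v/3$ elements. By Theorem \ref{olson}, $hV$ meets at least $\min\{w,hv/6\}$ classes modulo $w$. Adding $0,w,\dots,hw$, we get
$$h\min\{w,hv/6\}\le|2hV|\le8Mhv.$$
As $h/6>8M$, we conclude that $w\le8Mv$ and that $hV$ meets every class modulo $w$. Since $\pm w\in V$, every integer in $[-w,w]$ lies in $(2h+1)V$.

By \eqref{kernel}, some $r=5^i(2h+1)$ with $0\le i\le\log_2(8M)$ satisfies $|N_{5r}|<2|N_r|$. If $g\in N_{4r}$, then $N_r$ and $gN_r$ both lie in $N_{5r}$. They must intersect, so $g\in N_{2r}$. Thus $K:=N_{2r}=N_{4r}$ is a finite subgroup. It is normal in $H:=\langle B\rangle$, because $sKs^{-1}\subset N_{2r+2}=K$ for $s\in S$.

For $|i|\le w$ choose $e_i\in S^r$ with $\phi(e_i)=i$, and put $e=e_1$. We have $e_0\in K$ and $e_i\,e\,e_{i+1}^{-1}\in N_{3r}=K$, so $e_i\in e^iK$. Each $s\in S$ satisfies $se_{\phi(s)}^{-1}\in K$, and hence lies in $e^{\phi(s)}K$. So $(H,K,e)$ is a cyclic section and $B$ lies in the levels $-w,\dots,w$. Finally, $\kappa w\le(4Mk/v)(8Mv)=32M^2k$.
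\end{proof}

\section{Proof of Theorem \ref{structure}}

It is enough to find $A_1$ with $|A_1|\ge(1-3\ep)k$. Take $B$, the section and $w$ from Theorem \ref{section}, and fix an integer constant $M_1$ with $\kappa w\le M_1k$.

To make levels into integers, we work in the group
$$\widehat H=\{(g,i)\in H\times\BZ\mid g\in e^iK\}.$$
The second coordinate is a homomorphism $\ell$ onto $\BZ$ with fibres of size $\kappa$. Identify each letter of $B$ with one lift satisfying $|\ell|\le w$. The lifted set is still free. By Theorem \ref{all}, only $O(\sqrt k)$ of its letters have level $0$.

\medskip
\emph{Step 1: robust generation.}
Let $B'\subset B$ have at least $k/2$ elements. The levels of $\langle B'\rangle$ form a group $d\BZ$ with $1\le d\le w$. If $\kappa'$ elements of $\langle B'\rangle$ have level $0$, then $k/2\le3\kappa'w/d$. So the index $d\kappa/\kappa'$ of $\langle B'\rangle$ in $\widehat H$ is at most $6M_1$.

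Put $\gamma=\ep/\log_2(12M_1)$. As long as it is possible, delete at most $\gamma k$ letters from $B$ so that the subgroup generated becomes smaller. Each deletion at least doubles the index, so the process stops with at most $\ep k$ letters deleted.

Replace $\widehat H$ by the final subgroup, divide its levels by $d$, and replace $w$ by $\lfloor w/d\rfloor$. The projections to $G$ of this subgroup, of its level $0$, and of an element of its level $1$ form a new cyclic section. We keep the old notation. We still have $\kappa w\le M_1k$, and now $B\setminus J$ generates $\widehat H$ whenever $|J|\le\gamma k$.

\medskip
\emph{Step 2: popular elements generate.}
Put $\delta=\gamma/(175M_1)$. Call $g\in\widehat H$ \emph{popular} if, for every set $J$ of at most $\delta k$ letters, $g$ is a product of two or three distinct letters of $B\setminus J$. Let $P$ be the set of popular elements.

An unpopular element is represented by at most $2\delta k$ ordered pairs and $3\delta k^2$ ordered triples of distinct letters. At most $7M_1k$ elements have $|\ell|\le3w$. So at most $14M_1\delta k^2$ pairs have an unpopular product, which gives $|P|\ge k/5$.

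Likewise, there are at most $35M_1\delta k^3$ triples $(a,b,c)$ of distinct letters for which $bc$ or $abc$ is unpopular. If $a\notin\langle P\rangle$, then every triple starting with $a$ is of this kind, and there are at least $k^2/5$ such triples. Hence at most $\gamma k$ letters of $B$ lie outside $\langle P\rangle$. By Step 1, $\langle P\rangle=\widehat H$.

\medskip
\emph{Step 3: covering an interval of levels.}
Choose $p\in P$ for which $v=|\ell(p)|$ is largest. Replacing $e$ by $e^{-1}$ if necessary, we may assume that $\ell(p)=v>0$. We have $v\le3w$ and $k/5\le|P|\le3v\kappa$, so $w/v=O(1)$.

Form a directed multigraph on the $v\kappa$ right cosets of $\langle p\rangle$, with an arc from $\langle p\rangle g$ to $\langle p\rangle gq$ for each $q\in P$. It is connected and all in- and out-degrees equal $|P|$, so it is strongly connected. There are at most three arcs from any vertex to any given vertex, because the corresponding elements $q$ have distinct levels in $[-v,v]$ that are congruent modulo $v$.

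We bound distances by a standard argument for Eulerian digraphs. Let $n_i$ be the number of vertices at distance $i$ from $\langle p\rangle$. At most $3n_in_{i+1}$ arcs leave the set of vertices at distance at most $i$. Equally many arcs enter this set, and at least $n_{i+1}(|P|-3n_{i+1}-3n_{i+2})$ do so. Thus
$$n_i+n_{i+1}+n_{i+2}\ge|P|/3\qquad\text{whenever }n_{i+1}>0.$$
Summing over $i$, we see that all these distances are at most $9v\kappa/|P|\le j_0:=135M_1$.

Every $g\in\widehat H$ therefore has the form $p^iq_1\cdots q_j$, with $i\in\BZ$, $j\le j_0$ and $q_1,\dots,q_j\in P$. Put
$$I=[3j_0w,(3j_0+1)w].$$
If $\ell(g)\in I$, then comparing levels gives $0\le i=O(1)$. We can now represent the popular factors one after another by fresh letters. So there is a constant $j_1$ such that

\medskip
\noindent$(*)$\quad if $\ell(g)\in I$ and $|J|\le\delta k/2$, then $g$ is a product of at most $j_1$ distinct letters of $B\setminus J$.

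\medskip
\emph{Step 4: the short set.}
By Fact \ref{count}, a set of letters of negative level with total level at least $-(3j_0+1)w$ has $O(\sqrt{\kappa w})=O(\sqrt k)$ elements. Suppose that the negative levels in $B$ add up to at most $-3j_0w$. As each is at least $-w$, some set $J$ of these letters has total level in $-I$. By $(*)$, a product of the letters of $J$ can be cancelled using other letters, which is impossible. So $B$ has only $O(\sqrt k)$ letters of negative level.

By $(*)$, each of the $O(k)$ elements with level in $I$ has at least $\delta k/(2j_1)$ representations on pairwise disjoint sets of at most $j_1$ letters. Select each letter of $B$ independently with probability $k^{-1/(2j_1)}$. With probability $1-\exp(-\Omega(\sqrt k))$, a given element has a representation all of whose letters are selected. Hence there is $B_0\subset B$ with $|B_0|=o(k)$ such that $\Pi(B_0)$ contains all levels in $I$.

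Let $A_1$ be the set of letters of positive level in $B\setminus B_0$, and let $W$ be the sum of their levels. Then $|A_1|\ge(1-3\ep)k$. Adjoin these letters to $B_0$ one at a time. Each has level at most $w$, so it extends the covered interval by its level. In the end, $\Pi(B)$ contains all levels in $[3j_0w,(3j_0+1)w+W]$.

Now project to $G$. Since $A$ is free, this interval contains no multiple of $m$ when $m$ is finite. So $W<m$, and the levels in the interval are distinct cosets of $K$. Thus $A_1$ is short and $|\Pi(A\cap H)|\ge\kappa W$. We may take $C'=M_1$. \qed

\section{Proof of Theorem \ref{sharp}}

The following lemma explains the orders $2$, $4$ and $6$ in the statement.

\begin{lemma}\label{half}
Let $Z$ be a free set of size $z$ in a group $K$ of order $\kappa$. Then either $\kappa/2-z\ge\kappa/50$, or $\kappa=2z\le6$ and $\Pi_0(Z)=K$.
\end{lemma}

\begin{proof}
If $z<\kappa/2$, then the first alternative holds. This is clear for $\kappa\le25$ and follows from $z<2\sqrt\kappa$ for larger $\kappa$. So assume that $\kappa\le2z$.

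Let $J$ be the set of involutions in $Z$, and put $j=|J|$. Freeness gives $Z\cap Z^{-1}=J$. Thus $Z\cup Z^{-1}$ consists of $2z-j$ non-identity elements, and $j\ge1$. The symmetric set $J^2$ is disjoint from $Z\cup Z^{-1}$. Indeed, if $ab=c\in Z$ with $a,b\in J$, then $a,b,c$ are distinct and $bac=1$. As $|J^2|\ge j$, we obtain
$$\kappa=2z,\qquad|J^2|=j,\qquad K=Z\cup Z^{-1}\cup J^2.$$
So $J^2=aJ$ for every $a\in J$. It follows that $N:=\langle J\rangle=J\cup J^2=\Pi_0(J)$ has order $2j$. This subgroup is generated by involutions and contains every involution of $K$, so it is normal.

We have $j\le3$. Otherwise an element $g\in J^2\setminus\{1\}$ has at least four representations $g=ab$ with $a,b\in J$ distinct. Each shares a letter with at most two others. So $ab=cd$ for four distinct letters, and $abdc=1$.

Put $q=|K/N|$, so that $z=jq$. No product of distinct elements of $Z\setminus J$ lies in $N=\Pi_0(J)$. Hence, in any ordering, the $j(q-1)$ partial products of $Z\setminus J$ lie in distinct non-trivial cosets of $N$. This forces $q=1$ or $j=1$, and in both cases $\Pi_0(Z)=K$.

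It remains to exclude $j=1$, $q\ge4$. In that case two of the $q-1$ elements of $Z\setminus J$, say $x$ and $y$, differ modulo $N$. The set $\{1,x,y,xy\}$ has four elements in $K/N$. Multiply it by $\{1,c\}$ for each of the other $q-3$ elements $c$. Theorem \ref{kemp} gives at least $q+1$ elements of $K/N$, which is absurd.
\end{proof}

Now let $A$ be free, with $k$ large and $|\Pi(A)|\le k^2/2+1$. We must show that $A$ is one of the listed sets and that these sets give equality. We weigh the missing low elements against the length of a covered interval, as Nguyen, Szemer\'edi and Vu \cite{NSV} do for groups of prime order.

\medskip
\emph{Step 1: the low levels are almost full.}
Apply Theorem \ref{structure} with $C=1$ and $\ep=10^{-6}$. Let $W_1$ be the sum of the levels in $A_1$. Fact \ref{count} and the bound $\kappa W_1\le k^2/2+1$ give
$$\kappa\le3\ep k,\qquad\kappa m>\kappa W_1\ge0.49k^2.$$
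We have $A\subset H$. Indeed, for $a\in A\setminus H$ the sets $\Pi(A\cap H)$ and $\Pi(A\cap H)a$ would be disjoint, giving at least $0.98k^2$ products.

Let $T$ be the union of the levels $i$ with $1\le i\le k/(2\kappa)$. Consider any set of $b\ge0.9k$ elements with levels in $[1,m)$. If their levels add up to $W$ and the set misses $t'$ elements of $T$, then
\begin{equation}\label{holes}
\kappa W\ge b(b+\kappa)/2+0.4kt'.
\end{equation}
To see this, note that a highest element has level at least $b/\kappa$. Replacing it by a missing element of $T$ lowers $\kappa W$ by at least $0.4k$. Do this $t'$ times and apply Fact \ref{count}.

Applying \eqref{holes} to $A_1$, we get $t:=|T\setminus A|\le3\ep k$.

\medskip
\emph{Step 2: a long interval.}
Put $u=\lfloor2t/\kappa\rfloor+3$, so that $\kappa u\le2t+3\kappa\le15\ep k$. Put $\Lambda=\lfloor k^2/(10\kappa)\rfloor$. Let $A_0$ and $A_+$ be the sets of letters with levels in $[1,3u]$ and $[1,\Lambda]$, and let $W_0$ and $W_+$ be their level sums. Then $W_0\le5\kappa u^2$ and $A_1\subset A_+$.

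An element with level in $[u,5u]$ has at least $\kappa(u-1)$ factorizations $ab$ with both levels in $[1,3u]$. At most $\kappa$ of them have $a=b$, and at most $2t$ use an element outside $A$. As $\kappa(u-2)>2t$, the set $\Pi(A_0)$ contains all levels in $[u,5u]$.

Adjoin the letters of $A_+\setminus A_0$ in increasing order of level. We check that each level is at most the number of levels already covered, so that the covered interval grows without gaps. Any $u$ consecutive levels of $T$ contain a letter. So the first new letter has level at most $4u$, and within $T$ each further level exceeds the previous one by at most $u$. Since $|A\cap T|\ge0.49k$, Fact \ref{count} shows that more than $\Lambda$ levels are covered once $A\cap T$ has been used. This takes care of the remaining letters.

Thus $\Pi(A_+)$ contains all levels in $I=[u,U]$, where $U=5u+W_+-W_0$. Freeness gives $U<m$. Writing $|I|$ for the number of integers in $I$, we have
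\begin{equation}\label{interval}
|\Pi(A)|\ge\kappa|I|\ge\kappa(W_++u)-5(\kappa u)^2\ge0.48k^2.
\end{equation}

\emph{Step 3: the other letters.}
Let $a\in A\setminus A_+$ have level $i$. If $m$ is finite, choose $i$ with $-U\le i<m-U$. By freeness, $-i\notin I$. If $i>\Lambda$ or $i<-U$, then the integers in $I\cup(I+i)$ give at least $|I|+\Lambda$ distinct levels inside $\Pi(A)$. By \eqref{interval}, this is too many. So $-u<i\le0$.

Let $Z=A\cap K$ and $z=|Z|$, and let $A_-$ be the set of letters with levels in $(-u,0)$. The partial sums of the levels in $A_-$ can neither enter $-I$ nor jump over it. So their total exceeds $-u$. It follows that $\Pi(A_-)^{-1}\subset T\setminus A$, and Theorem \ref{all} gives $|A_-|\le2\sqrt t$.

The set $A^*=A_+\cup A_-^{-1}$ has $k-z$ elements, of positive levels adding up to less than $W_++u$. The number of elements of $T$ that it misses is
$$t^*=t-|A_-|\ge t/2-2.$$
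Put $s=t^*+\kappa$. Then $s\le6\ep k$ and $\kappa u\le11s$. Applying \eqref{holes} to $A^*$ and using \eqref{interval}, we find
$$k^2/2+1\ge(k-z)(k-z+\kappa)/2+0.4kt^*-605s^2.$$
Therefore
$$k(\kappa/2-z)+0.4kt^*\le607s^2\le k(t^*+\kappa)/200.$$
This rules out the first alternative of Lemma \ref{half}. So $\kappa=2z\le6$ and $\Pi_0(Z)=K$. The same inequality then gives $t^*=0$.

\medskip
\emph{Step 4: the exact count.}
As $\Pi_0(Z)=K$, no product of distinct letters of $A\setminus Z$ lies in $K$.

Suppose that $A_-$ is non-empty, and let $-i$ be its lowest level. Then $A$ has no letter of level $i$. Since $t^*=0$, all $\kappa\ge2$ elements of level $-i$ lie in $A_-$. Hence $2i<u$, and $A$ has no letter of level $2i$ either. Using $t^*=0$ again, we find that level $-2i$ lies in $A_-$, a contradiction.

So $A=Z\cup A_+$ and $T\subset A_+$. In increasing order, each level in $A_+$ is at most one more than the sum of the earlier ones. Their subset sums therefore fill $[0,W_+]$. It follows that $W_+<m$ and that $\Pi_0(A)$ is exactly the union of the levels $0,\dots,W_+$.

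Let $\rho$ be the remainder of $k-z$ modulo $2z$. Fact \ref{count} gives
$$|\Pi_0(A)|=\kappa(W_++1)\ge\frac{k^2}2+\frac{z(4-z)}2+\frac{\rho(2z-\rho)}2,$$
with equality exactly when the levels in $A_+$ are $\lceil i/\kappa\rceil$, $1\le i\le k-z$.

For $z=1$, the right side equals $\lfloor k^2/2\rfloor+2$. For $z=2$ or $3$, it equals $\lfloor k^2/2\rfloor+2$ if $\rho=0$ and is larger otherwise. This proves the bound and shows that every extremal set has the stated form.

Conversely, a set of the stated form is free, because $Z$ is free and $A_+$ is short. Lemma \ref{half} gives $\Pi_0(Z)=K$, so the same count shows that equality holds. \qed

\section{Concluding remarks}

Some lower bound on $k$ is needed in Theorem \ref{sharp}. The set $\{1,3,4,7\}\subset\BZ_9$ is free and has only $8$ non-empty subset sums. Our proof is effective, but we have not computed $k_0$. It leaves open whether a free set has fewer than $\sqrt{2n}$ elements for every $n$. For small groups, Theorem \ref{all} is the best that we prove.

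Corollary \ref{formula} gives only an upper bound of $o(\sqrt n)$ when $F(G)=o(\sqrt n)$. To determine $\Ol(G)$ asymptotically in that range, one would need to understand free sets with more than quadratically many products. The argument of Section 4 does not apply to them, since it depends on linear growth.

\end{document}
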